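\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\df}{def}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lb}{\overline L}

\begin{document}

\begin{center}
{\LARGE The maximum of Kemeny's constant for graphs of diameter two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kemeny's constant $\K(G)$ of a connected graph $G$ is the mean time that a random walk needs to hit a target drawn from its stationary distribution. Li, Sun and Yang (2026) proved that $\K(G)\le(3+\sqrt5)(n-1)$ for graphs of order $n$ and diameter two. In this paper, we determine the exact maximum for every $n$. Apart from the $5$-cycle, every extremal graph consists of one vertex joined to disjoint cliques whose orders differ by at most one. In particular,
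\[
\K(G)\le 2n-2\sqrt{2n-1},
\]
with equality if and only if $G$ is $C_5$ or $K_1\vee kK_{2k-2}$ for some $k\ge2$. For the resistance distance in a graph of diameter two, we prove the sharp bound
\[
r_G(u,v)\le\frac{2}{d_G(u)+1}+\frac{2}{d_G(v)+1}.
\]
Moreover, for each fixed diameter $d\ge3$, the maximum of Kemeny's constant is $(d-2)n^2/8+O(n)$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $E_iT_j$ be the expected time that the simple random walk on $G$ takes to go from $i$ to $j$. \emph{Kemeny's constant}~\cite{KS} is
\[
\K(G)=\sum_j\frac{d_G(j)}{2m}\,E_iT_j,
\]
where $d_G(j)$ is the degree of $j$. The sum has the same value for every starting vertex $i$.

There is also an electrical description. The \emph{resistance distance} $r_G(u,v)$ of Klein and Randi\'c~\cite{KR} is the effective resistance between $u$ and $v$ when all edges are unit resistors. By a formula of Palacios and Renom~\cite{PR},
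\begin{equation}\label{eq:res}
\K(G)=\frac1{4m}\sum_{u,v\in V(G)}d_G(u)d_G(v)\,r_G(u,v).
\end{equation}

Several authors have asked how large $\K(G)$ can be when the diameter is prescribed. Ciardo, Dahl and Kirkland~\cite{CDK} treated trees. Kim et al.~\cite{Kim} observed that bounded diameter forces $\K(G)=O(n^2)$, and gave graphs of diameter three with $\K(G)\sim n^2/8$. They also proved that $\K(G)<2(n-1)$ if $G$ has a vertex of degree $n-1$ and that $\K(G)\le3n$ if $G$ is a join, and they conjectured a linear bound for all graphs of diameter two. Recently, Li, Sun and Yang~\cite{LSY} confirmed the conjecture by showing that such graphs satisfy
\[
r_G(u,v)\le(3+\sqrt5)\Bigl(\frac1{d_G(u)}+\frac1{d_G(v)}\Bigr)
\qquad\text{and}\qquad \K(G)\le(3+\sqrt5)(n-1).
\]
They applied these estimates to Nordhaus--Gaddum problems, and raised the question of improving the constant in the first one.

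We obtain the optimal form of both estimates. First, every graph of diameter two satisfies
\[
r_G(u,v)\le\frac2{d_G(u)+1}+\frac2{d_G(v)+1},
\]
and equality occurs for every pair of degrees (Theorem~\ref{thm:res}). Second, define the \emph{windmill}
\[
W(s_1,\dots,s_k)=K_1\vee(K_{s_1}\cup\dots\cup K_{s_k}),
\]
and call it \emph{balanced} if the $s_i$ differ by at most one. We prove that, for every $n\ge3$, the maximum of $\K$ over graphs of order $n$ and diameter two is attained by a balanced windmill, and that the only other maximizer is $C_5$ (Theorem~\ref{thm:main}). This gives
\[
\K(G)\le2n-2\sqrt{2n-1}.
\]
The bound is attained for infinitely many $n$, and is within $O(n^{-1/2})$ of the maximum for all $n$. Third, we show that the maximum for a fixed diameter $d\ge3$ is $(d-2)n^2/8+O(n)$ (Theorem~\ref{thm:large}).

As in~\cite{LSY}, we estimate a resistance by passing from two vertices to their neighborhoods. Here this step is an exact identity, and the remaining term is bounded by means of the Laplacian of the complement. For that purpose we borrow a formula from work on the Laplacian spread; see Afshari~\cite{Af}, Li and Ji~\cite{LJ}, and Bueno and P\'erez~\cite{BP}.

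Section~2 fixes the notation and collects the basic tools. Section~3 contains the bounds on resistance distances and the Kirchhoff index. Section~4 solves the extremal problem for diameter two, Section~5 deals with larger diameters, and Section~6 gives some closing comments.

\section{Preliminaries}

Graphs are finite and simple, and $G=(V,E)$ is connected with $n\ge3$ vertices. We write $d_u=d_G(u)$ and $t_u=d_u+1$, and $\Delta$ for the maximum degree. The open and closed neighborhoods of $u$ are $N(u)$ and $N[u]$. A vertex of degree $n-1$ is \emph{universal}. Let $e_u$ be the unit vector at $u$, let $\chi_u$ be the indicator vector of $N[u]$, and put $\mu_u=\chi_u/t_u$.

Let $A$, $D$ and $L=D-A$ be the adjacency, degree and Laplacian matrices of $G$. The Laplacian of the complement $\overline G$ is $\Lb=nI-\one\one^\top-L$, so the eigenvalues of $L$ lie in $[0,n]$. For $b\perp\one$, put $R(b)=b^\top L^+b$, where $L^+$ is the Moore--Penrose inverse. Then $r_G(u,v)=R(e_u-e_v)$. By Thomson's principle, $R(b)$ is the least energy $\sum_{e\in E}F(e)^2$ of a flow $F$ with divergence $b$. Foster's theorem~\cite{Fo} states that $\sum_{uv\in E}r_G(u,v)=n-1$.

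For any symmetric matrix $M$ and any vectors $f_u$, expanding the left side gives
\begin{equation}\label{eq:var}
\frac1{4m}\sum_{u,v}d_ud_v(f_u-f_v)^\top M(f_u-f_v)=\sum_ud_uf_u^\top Mf_u-\frac{w^\top Mw}{2m},\qquad w=\sum_ud_uf_u.
\end{equation}

\begin{lemma}\label{lem:split}
Let $B=D+A+2I$. For distinct $u,v\in V$ and $x=e_u/t_u-e_v/t_v$,
\[
r_G(u,v)=x^\top Bx+R(\mu_u-\mu_v),\qquad x^\top Bx\le\frac{t_u+1}{t_u^2}+\frac{t_v+1}{t_v^2}.
\]
\end{lemma}

\begin{proof}
Put $b=e_u-e_v=(D+I)x$. Since $Le_u=t_ue_u-\chi_u$, we have $b-Lx=\mu_u-\mu_v$. Hence
\[
R(\mu_u-\mu_v)=R(b)-2b^\top x+x^\top Lx=R(b)-x^\top Bx.
\]
The inequality holds because $B_{uu}=t_u+1$ and $B_{uv}\ge0$.
\end{proof}

\begin{definition}
Suppose that $\diam(G)\le2$. Let $c_{uv}$ be the number of common neighbors of $u$ and $v$ in $G$, and let $\overline c_{uv}$ be the corresponding number in $\overline G$. Define the nonnegative integers
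\[
\xi_u=\sum_{v\notin N[u]}(c_{uv}-1),\qquad \Xi=\sum_u\xi_u,\qquad \omega=\min_{uv\in E}\overline c_{uv}.
\]
\end{definition}

Counting the nonadjacent pairs with exactly one vertex in $N[u]$ gives
\begin{equation}\label{eq:cut}
\chi_u^\top\Lb\chi_u=\sum_{v\notin N[u]}(t_u-c_{uv})=d_u(n-t_u)-\xi_u.
\end{equation}

\begin{definition}
A pair $(\beta,\theta)$ of real numbers is \emph{admissible} for $G$ if $n/\lambda\le\beta+\theta(n-\lambda)$ for every nonzero eigenvalue $\lambda$ of $L$. Equivalently,
\[
R(f)\le\frac1n\,f^\top(\beta I+\theta\Lb)f\qquad\text{for all }f\perp\one.
\]
\end{definition}

The formula for $L\Lb$ in the next proof appears in~\cite{BP}, and in equivalent forms in~\cite{Af,LJ}.

\begin{lemma}\label{lem:adm}
If $\diam(G)\le2$, then $(\beta,1)$ is admissible for every $\beta\ge1-\omega$.
\end{lemma}

\begin{proof}
The symmetric matrix $L\Lb=nL-L^2$ has zero row sums. Its off-diagonal $(u,v)$-entry is $-c_{uv}$ if $uv\notin E$, and $-(n-d_u-d_v+c_{uv})=-\overline c_{uv}$ if $uv\in E$. Therefore
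\[
x^\top L\Lb x=\sum_{uv\notin E}c_{uv}(x_u-x_v)^2+\sum_{uv\in E}\overline c_{uv}(x_u-x_v)^2\ge x^\top\Lb x+\omega\,x^\top Lx.
\]
For an eigenvector with eigenvalue $\lambda\neq0$, this reads $\lambda(n-\lambda)\ge n-\lambda+\omega\lambda$. Dividing by $\lambda$ gives $n/\lambda\le1-\omega+(n-\lambda)$.
\end{proof}

\section{Bounds on resistance distances for graphs of diameter two}

The two lemmas above already give the sharp resistance estimate.

\begin{theorem}\label{thm:res}
Let $G$ be a graph with $\diam(G)\le2$. Then for all distinct $u,v\in V$,
\[
r_G(u,v)\le\frac2{d_u+1}+\frac2{d_v+1}.
\]
Equality holds whenever $u$ and $v$ are nonadjacent vertices of a windmill.
\end{theorem}

\begin{proof}
The pair $(1,1)$ is admissible by Lemma~\ref{lem:adm}. In the sum
\[
\chi_u^\top\Lb\chi_v=\sum_{ab\notin E}\bigl(\chi_u(a)-\chi_u(b)\bigr)\bigl(\chi_v(a)-\chi_v(b)\bigr),
\]
a term is negative only if one of $a,b$ lies in $N[u]\setminus N[v]$ and the other in $N[v]\setminus N[u]$. Since $N[u]$ and $N[v]$ meet, there are at most $d_ud_v$ such terms, and $\chi_u^\top\chi_v\ge1$. Thus
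\[
\chi_u^\top(I+\Lb)\chi_v\ge1-d_ud_v=t_u+t_v-t_ut_v.
\]
Lemma~\ref{lem:split} and \eqref{eq:cut} now give
\begin{align*}
r_G(u,v)&\le\sum_{z\in\{u,v\}}\Bigl(\frac{t_z+1}{t_z^2}+\frac{t_z+(t_z-1)(n-t_z)}{nt_z^2}\Bigr)-\frac{2(t_u+t_v-t_ut_v)}{nt_ut_v}\\
&=\sum_{z\in\{u,v\}}\Bigl(\frac2{t_z}+\frac2{nt_z}-\frac1n\Bigr)-\frac2{nt_u}-\frac2{nt_v}+\frac2n=\frac2{t_u}+\frac2{t_v}.
\end{align*}
Nonadjacent vertices $u,v$ of a windmill lie in blocks $K_{t_u}$ and $K_{t_v}$ that share a cut vertex. Two vertices of $K_t$ have resistance distance $2/t$, so equality holds.
\end{proof}

We deduce a bound for the Kirchhoff index $Kf(G)=\frac12\sum_{u,v}r_G(u,v)$. It sharpens the bound $(3+\sqrt5)(n-1)\sum_u1/d_u$ of~\cite{LSY}.

\begin{corollary}
If $\diam(G)\le2$, then
\[
Kf(G)\le2n\sum_{u\in V}\frac1{d_u+1}-n-1,
\]
with equality for every windmill.
\end{corollary}

\begin{proof}
Adjacent pairs contribute $n-1$ by Foster's theorem. By Theorem~\ref{thm:res}, nonadjacent pairs contribute at most $\sum_u2(n-t_u)/t_u$, with equality for windmills.
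\end{proof}

\section{Bounds on Kemeny's constant for graphs of diameter two}

Substituting Theorem~\ref{thm:res} into \eqref{eq:res} yields $\K(G)<2(n-1)$. In this section we find the exact maximum. Put
\[
\tau=\sqrt{2n-1},\qquad g(t)=\frac{(t-\tau)^2}{t},\qquad h(t)=\frac{t-1}{t^2},
\]
and note that $h$ decreases for $t\ge2$. The \emph{deficit} of $G$ is
\[
\df(G)=2n-2\tau-\K(G).
\]
Let $\delta_n$ be the least deficit of a windmill of order $n$, where $K_n=W(n-1)$ counts as a windmill. We shall show that every other graph of diameter two, except $C_5$, has deficit greater than $\delta_n$. All decimals below are evaluations of the displayed formulas, rounded in the direction that preserves the inequality.

\subsection{Graphs with a universal vertex}

\begin{lemma}\label{lem:cone}
Let $G=K_1\vee H$. For $u\in V(H)$, let $\psi_u$ be the indicator vector of $N_H[u]$, and put
\[
\ell_u=\min_f\bigl\{f^\top L_Hf+\|f-\psi_u\|^2\bigr\}\ge0,
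\]
where $L_H$ is the Laplacian of $H$. Then, with degrees taken in $G$,
\begin{equation}\label{eq:cone}
\df(G)\ge\sum_{u\in V(H)}\Bigl(\frac{2g(t_u)}{\tau^2}+h(t_u)\ell_u\Bigr).
\end{equation}
Moreover, a windmill of order $n$ satisfies
\begin{equation}\label{eq:wind}
\K\bigl(W(s_1,\dots,s_k)\bigr)=2(n-1)-\sum_i\frac{2s_i}{s_i+1}-\frac{\sum_is_i^3}{\sum_is_i(s_i+1)}.
\end{equation}
\end{lemma}

\begin{proof}
All sums over $u$ in this proof run over $V(H)$. Deleting the row and column of the universal vertex $z$ from $L$ leaves $I+L_H$. Let $Y=(I+L_H)^{-1}$. Then $r_G(u,v)=(e_u-e_v)^\top Y(e_u-e_v)$, where $e_z$ is read as $0$. The minimum defining $\ell_u$ is attained at $f=Y\psi_u$, and $\psi_u=t_ue_u-(I+L_H)e_u$. Hence
\[
\ell_u=d_u-\psi_u^\top Y\psi_u=2t_u-t_u^2Y_{uu}.
\]
Writing $\mathbf d=(d_u)_{u\in V(H)}$, we obtain from \eqref{eq:res} and \eqref{eq:var}
\[
\K(G)=\sum_ud_uY_{uu}-\frac{\mathbf d^\top Y\mathbf d}{2m}
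=2(n-1)-\sum_u\Bigl(\frac2{t_u}+h(t_u)\ell_u\Bigr)-\frac{\mathbf d^\top Y\mathbf d}{2m}.
\]
Here $2m=\sum_ut_u$. In a windmill, $\ell_u=0$ and $Y\mathbf d=\mathbf d$, which proves \eqref{eq:wind}.

In general, $Y$ is positive definite and $Y\one=\one$, so $\mathbf d^\top Y\mathbf d\ge(\sum_ud_u)^2/(n-1)$. With $\bar t=2m/(n-1)$ and $1/\bar t\ge2/\tau-\bar t/\tau^2$, this gives
\[
\frac{\mathbf d^\top Y\mathbf d}{2m}\ge\bar t-2+\frac1{\bar t}\ge\frac2\tau-2+\sum_u\frac{2t_u}{\tau^2}.
\]
Now \eqref{eq:cone} follows from the identities $2/t+2t/\tau^2=4/\tau+2g(t)/\tau^2$ and $4(n-1)+2=2\tau^2$.
\end{proof}

For cliques of equal order, Kemeny's constant of a windmill was computed by Kooij and Dubbeldam~\cite{KD}. We next optimize \eqref{eq:wind}.

\begin{lemma}\label{lem:bal}
Every windmill of order $n$ with deficit $\delta_n$ is balanced.
\end{lemma}

\begin{proof}
Suppose that $s_1$ is the largest part and $s_2\le s_1-2$, and put $s=s_1+s_2$. Replace $s_1,s_2$ by two nonnegative integers with sum $s$ and product $x$, where a zero part is discarded. Their squares sum to $s^2-2x$ and their cubes to $s^3-3sx$. Thus \eqref{eq:wind} takes the form
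\[
C_0+\frac{2(s+2)}{x+s+1}+\frac{C_1}{C_2-2x},
\]
where the $C_i$ do not depend on $x$. The denominator $C_2-2x$ is positive, and
\[
C_1=\frac{3s}2\sum_is_i(s_i+1)-\sum_is_i^3>0.
\]
The expression is therefore strictly convex on $[0,\lfloor s^2/4\rfloor]$. Since $s_1s_2$ is an interior point of this interval, one of the endpoints gives a windmill with larger Kemeny's constant.
\end{proof}

\begin{lemma}\label{lem:delta}
We have $\delta_8<0.198$, and $\delta_n<0.174$ for $n\ne8$. Moreover, $0\le\delta_n\le10/(7\tau)$ for all $n\ge3$, and $\delta_n<0.12$ for $10\le n\le17$.
\end{lemma}

\begin{proof}
Nonnegativity follows from \eqref{eq:cone}. For $n\le20$, formula \eqref{eq:wind} gives the following bounds.
\begin{equation}\label{eq:table}
\begin{array}{ccl|ccl|ccl}
n&(s_i)&\delta_n\le&n&(s_i)&\delta_n\le&n&(s_i)&\delta_n\le\\\hline
3&1,1&0.028&9&4,4&0.154&15&4,5,5&0.089\\
4&1,2&0.167&10&3,3,3&0.033&16&5,5,5&0.032\\
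5&2,2&0&11&3,3,4&0.117&17&4,4,4,4&0.111\\
6&2,3&0.145&12&3,4,4&0.090&18&4,4,4,5&0.157\\
7&3,3&0.039&13&4,4,4&0&19&6,6,6&0.121\\
8&3,4&0.1978&14&4,4,5&0.089&20&4,5,5,5&0.101
\end{array}
\end{equation}

For $n\ge21$, take the balanced windmill with $k=\lceil\sqrt{(n-1)/2}\,\rceil\ge4$ parts. The parts have mean $\sigma=(n-1)/k=2k-2+x$ with $-2<x\le2$. Their variance is $v=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part, and their third central moment is at most $v$. Hence
\[
\frac{\sum_is_i^3}{\sum_is_i(s_i+1)}\le\frac{\sigma^3+(3\sigma+1)v}{\sigma^2+\sigma+v}\le\frac{\sigma^2}{\sigma+1}+\frac{2v}\sigma.
\]
By concavity, $\sum_i2s_i/(s_i+1)\le2(n-1)/(\sigma+1)$. So \eqref{eq:wind} gives $\delta_n\le g(\sigma+1)+2v/\sigma$. Since $\tau^2=(2k-1)^2+2kx$, the number $\tau$ lies between $2k-1+x/2$ and $2k-1+x=\sigma+1$. Therefore
\[
\delta_n\le\frac{x^2/4+2v}{\sigma}\le
\begin{cases}4/(7\sigma)&\text{if }|x|\le1,\\ 8/(7\sigma)&\text{if }|x|\le2.\end{cases}
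\]
If $k=4$, then $\sigma\ge5$, and we get $\delta_n\le\max\{4/35,8/49\}<0.174$. If $k\ge5$, then $\sigma\ge6.6$, and again $\delta_n<0.174$.

For $k\ge5$ we also have $\tau\le5\sigma/4$. This follows from $\tau^2=10\sigma+1$ when $k=5$, and from $\tau\le\sigma+2$ and $\sigma>8$ when $k\ge6$. Thus $\delta_n\le10/(7\tau)$ for $n\ge34$. For $n\le33$ the same bound follows from those already proved, as $10/(7\tau)$ exceeds $0.174$ in this range and exceeds $0.198$ at $n=8$.
\end{proof}

\begin{proposition}\label{prop:cone}
If $G$ has a universal vertex and is not a windmill, then $\df(G)>\delta_n$.
\end{proposition}

\begin{proof}
Write $G=K_1\vee H$. Suppose that a vertex $v\notin N_H[u]$ of $H$ has $j$ neighbors $a_1,\dots,a_j$ in $N_H[u]$. Discarding terms in the definition of $\ell_u$ gives
\[
\ell_u\ge\min_f\Bigl\{f_v^2+\sum_{i=1}^j\bigl((f_{a_i}-f_v)^2+(f_{a_i}-1)^2\bigr)\Bigr\}=\frac j{j+2}.
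\]
Take a noncomplete component of $H$, say with $s\ge3$ vertices. Let $c\le s-2$ be the number of its vertices that are adjacent to all the others. These vertices have $t_u=s+1$. The other $s-c$ vertices have $t_u\le s$ and $\ell_u\ge\max\{1/3,c/(c+2)\}$.

If $c=0$, then $s\ge4$, and \eqref{eq:cone} gives $\df(G)\ge sh(s)/3\ge1/4>\delta_n$. If $c\ge1$, it gives
\[
\df(G)\ge J(c):=\frac{c(s-c)}{c+2}\,h(s)+\frac{2c\,g(s+1)}{\tau^2}.
\]
As $J$ is concave, $\df(G)\ge\min\{J(1),J(s-2)\}$. For $s\ge5$ we have $J(1)\ge(s-1)^2/(3s^2)>0.2>\delta_n$. Also,
\[
J(s-2)=\frac{2(s-1)(s-2)}{s^3}+\frac{2(s-2)g(s+1)}{\tau^2}.
\]

\noindent\textbf{Case 1.} $s\ge8$. With $\rho=(s+1)/\tau$,
\[
(s+1)J(s-2)=\frac{2(s-2)(s^2-1)}{s^3}+2(s-2)(\rho-1)^2\ge\frac{189}{128}+12(\rho-1)^2>\frac{10\rho}7.
\]
Thus $J(s-2)>10/(7\tau)\ge\delta_n$.

\noindent\textbf{Case 2.} $4\le s\le7$. The number $J(s-2)$ is at least $60/343+2g(s+1)/\tau^2$, and so is $J(1)$ when $s=4$. This quantity exceeds $0.174$. For $n=8$ it exceeds $0.2$, because $g(s+1)\ge g(5)>1/4$.

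\noindent\textbf{Case 3.} $s=3$. The component is a path, and \eqref{eq:cone} gives
\[
\df(G)\ge\frac4{27}+\frac{2g(4)+4g(3)}{\tau^2}=\frac4{27}+\frac1{30}+20\Bigl(\frac1\tau-\frac3{10}\Bigr)^2.
\]
This exceeds $0.18$ for every $n$, and exceeds $0.21$ for $n=8$.

In each case Lemma~\ref{lem:delta} shows that $\df(G)>\delta_n$.
\end{proof}

\subsection{Graphs with no universal vertex}

Our main tool for these graphs bounds the deficit by a sum of contributions from single vertices.

\begin{lemma}\label{lem:key}
Let $\diam(G)\le2$, let $(\beta,\theta)$ be admissible, and put $y_u=d_u/t_u$. Then
\[
n\df(G)\ge\sum_{u\in V}\Bigl[g(t_u)+\theta h(t_u)\xi_u+y_u(n-t_u)\Bigl((1-\theta)y_u-\frac\beta n\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
Insert Lemma~\ref{lem:split} into \eqref{eq:res}, and let $\K_1$ and $\K_2$ be the contributions of its two terms. By \eqref{eq:var} with $f_u=e_u/t_u$,
\[
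\K_1=\sum_u\Bigl(1-\frac1{t_u^2}\Bigr)-\frac{y^\top By}{2m}.
\]
The matrix $B$ is positive definite and $(B\one)_u=2t_u$. Two applications of the Cauchy--Schwarz inequality give
\[
\frac{y^\top By}{2m}\ge\frac{(y^\top B\one)^2}{2m\,\one^\top B\one}=2-\frac{2n}{\sum_ut_u}\ge2-\frac2n\sum_u\frac1{t_u}.
\]

Next let $M=(\beta I+\theta\Lb)/n$. By admissibility $M$ is positive semidefinite on $\one^\perp$, and $M\one=(\beta/n)\one$. The entries of $w=\sum_ud_u\mu_u$ sum to $2m$, so $w^\top Mw\ge\beta(2m)^2/n^2$. By \eqref{eq:var} and \eqref{eq:cut},
\[
\K_2\le\sum_ud_u\mu_u^\top M\mu_u-\frac{2m\beta}{n^2}
=\frac1n\sum_u\Bigl[\frac{\beta y_u(n-t_u)}n+\theta y_u^2(n-t_u)-\theta h(t_u)\xi_u\Bigr].
\]
Adding the two estimates, we find that
\[
n\df(G)\ge\sum_u\Bigl[n+2-2\tau+\frac n{t_u^2}-\frac2{t_u}-\frac{\beta y_u(n-t_u)}n-\theta y_u^2(n-t_u)+\theta h(t_u)\xi_u\Bigr].
\]
The first five terms in the bracket sum to $g(t_u)+y_u^2(n-t_u)$, which proves the lemma.
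\end{proof}

For the rest of this subsection, $G$ has diameter two and no universal vertex. All degrees then lie in $[2,n-2]$, since the neighbor of a pendant vertex would be universal. Furthermore,
\begin{equation}\label{eq:Delta}
\omega\ge1\quad\Longrightarrow\quad\Delta\le n-3.
\end{equation}
Indeed, if $z$ is the only vertex outside $N[a]$, then a common neighbor $b$ of $a$ and $z$ has $\overline c_{ab}=0$.

It is known that the algebraic connectivity of a graph of diameter two is at least $1$. One proof compares the extreme entries of an eigenvector; see~\cite[Lemma~2.1]{BP}. We refine that argument.

\begin{lemma}\label{lem:alpha}
The least nonzero eigenvalue $\alpha$ of $L$ satisfies $\alpha>1+1/\kappa$, where $\kappa=\min\{\Delta+1,n-2\}$. In particular, $\bigl(1,\frac{n-2}{n-1}\bigr)$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $\alpha=1+\varepsilon<2$. Let $x$ be a corresponding eigenvector, with its maximum at $u$ and its minimum at $v$, scaled so that $x_u-x_v=1$. For any distinct vertices $p,q$,
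\begin{equation}\label{eq:pair}
\alpha(x_p-x_q)=\sum_{z\in N(p)}(x_p-x_z)+\sum_{z\in N(q)}(x_z-x_q).
\end{equation}
Each common neighbor contributes $x_p-x_q$ to the right side, and an edge $pq$ contributes $2(x_p-x_q)$. For the pair $u,v$ all terms are nonnegative. Hence $u$ and $v$ are nonadjacent and have exactly one common neighbor $a$. The sets $U=N[u]\setminus\{a\}$ and $U'=N[v]\setminus\{a\}$ are disjoint, and
\begin{equation}\label{eq:eps}
0\le(x_u-x_p)+(x_q-x_v)\le\varepsilon\qquad\text{for all }p\in U,\ q\in U'.
\end{equation}
We claim that, for some $p\in U$ and $q\in U'$, the right side of \eqref{eq:pair} consists of $2(x_p-x_q)$ and at most $\kappa-2$ further terms from each sum.

\noindent\textbf{Case 1.} Some nonadjacent $p\in U$ and $q\in U'$ have two common neighbors. After these two are removed, at most $\Delta-2\le\kappa-2$ terms remain in each sum.

\noindent\textbf{Case 2.} There is no such pair. Suppose first that no edge joins $U$ and $U'$. As the diameter is two, $a$ is then adjacent to every vertex of $U\cup U'$. A vertex $z\notin N[a]$ has a common neighbor $p\in U$ with $u$ and a common neighbor $q\in U'$ with $v$. Then $a$ and $z$ are both adjacent to $p$ and $q$, a contradiction.

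So there is an edge $pq$ with $p\in U$ and $q\in U'$, and necessarily $p\ne u$ and $q\ne v$. The vertex $p$ is not adjacent to $v$. Nor is it adjacent to $a$, since otherwise $p$ and $v$ would have the common neighbors $a$ and $q$. Thus $d_p\le n-3$, and likewise $d_q\le n-3$. After the edge $pq$ is removed, at most $\min\{\Delta-1,n-4\}=\kappa-2$ terms remain in each sum. This proves the claim.

Each remaining term is at least $x_p-x_u$ in the first sum, and at least $x_v-x_q$ in the second. By \eqref{eq:pair} and \eqref{eq:eps},
\[
(1-\varepsilon)^2\le(1-\varepsilon)(x_p-x_q)\le(\kappa-2)\varepsilon.
\]
Hence $\kappa\varepsilon\ge1+\varepsilon^2$, and so $\varepsilon>1/\kappa$. The last assertion follows from $n/\lambda=1+(n-\lambda)/\lambda$ and $\lambda\ge\alpha>\frac{n-1}{n-2}$.
\end{proof}

When $\omega\le1$, we fix an edge $ab$ with $\overline c_{ab}=\omega$ and $d_a\ge d_b$, and put
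\[
P=N(a)\setminus N[b],\quad Q=N(b)\setminus N[a],\quad S=N(a)\cap N(b),\quad Z=V\setminus(N(a)\cup N(b)).
\]
With $p=|P|\ge q=|Q|$, we have
\[
|Z|=\omega,\qquad p+q+|S|=n-2-\omega,\qquad t_a=n-\omega-q,\qquad t_b=n-\omega-p\ge q+2.
\]
Since $a$ is not universal, and by \eqref{eq:Delta}, we also have $q\ge1$.

\begin{lemma}\label{lem:xi}
If $\omega=0$, then $\xi_a,\xi_b\ge q$. If $\omega=1$, then
\[
\xi_a+\xi_b\ge\min\{2q,\ p+q-2+\min\{|S|,1\}\}.
\]
In both cases $\sum_{v\ne a,b}\xi_v\ge\xi_a+\xi_b$, and so $\Xi\ge2(\xi_a+\xi_b)\ge4(q-\omega)$.
\end{lemma}

\begin{proof}
Let $e(X,X')$ denote the number of edges between disjoint sets $X$ and $X'$. By definition,
\[
\xi_a=e(Q\cup Z,P\cup S)-\omega,\qquad \xi_b=e(P\cup Z,Q\cup S)-\omega,
\]
and both numbers are at least $e(P,Q)$. If some vertex of $P$ has no neighbor in $Q\cup S\cup Z$, then every vertex of $Q$ must reach it through $P$. In that case $e(P,Q)\ge q$, and so $\xi_a,\xi_b\ge q$. The same conclusion holds if some vertex of $Q$ has no neighbor in $P\cup S\cup Z$.

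Otherwise $e(P,Q\cup S\cup Z)\ge p$ and $e(Q,P\cup S\cup Z)\ge q$, which settles the case $\omega=0$. For $\omega=1$ we get
\[
\xi_a+\xi_b=e(P,Q\cup S\cup Z)+e(Q,P\cup S\cup Z)+2e(Z,S)-2\ge p+q-2.
\]
If $S\ne\varnothing$, this inequality is strict: either $e(Z,S)\ge1$, or some vertex of $P\cup Q$ has neighbors in both $S$ and $Z$. Finally, each summand $c_{av}-1$ of $\xi_a$ and each summand $c_{bv}-1$ of $\xi_b$ is also a summand of $\xi_v$.
\end{proof}

We record Lemma~\ref{lem:key} for the pairs $(0,1)$ and $(1,\theta_0)$, where $\theta_0=\frac{n-2}{n-1}$:
\begin{align}
n\df(G)&\ge\sum_u\bigl(g(t_u)+h(t_u)\xi_u\bigr)\qquad\text{if }\omega\ge1,\label{eq:one}\\
n\df(G)&\ge\sum_u\bigl(\varphi(t_u)+\theta_0h(t_u)\xi_u\bigr),\qquad\varphi(t)=g(t)-\frac{h(t)(n-t)^2}{n(n-1)}.\label{eq:zero}
\end{align}

\begin{proposition}\label{prop:non}
If $G\not\cong C_5$ has diameter two and no universal vertex, then $\df(G)>\delta_n$.
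\end{proposition}

\begin{proof}
The only such graph with $n\le4$ is $C_4$, and $\K(C_4)=5/2<61/24=\K(W(1,2))$. If $n=5$ and $\omega\ge1$, then \eqref{eq:Delta} forces $G\cong C_5$. Four cases remain.

\medskip
\noindent\textbf{Case 1.} $\omega\ge2$ and $n\ge6$.

Apply Lemma~\ref{lem:key} with the pair $(-1,1)$. A vertex with $t_u=t$ contributes at least
\[
\Bigl(1-\frac1n\Bigr)t+\frac{2(n-1)}t+1+\frac1n-2\tau\ge2(n-1)\sqrt{\frac2n}+1+\frac1n-2\tau.
\]
Put $z=1/\sqrt{2n}$. Since $2\sqrt{2n}-2\tau\ge z$, the right side is at least $(1-z)(1-2z)>0.3$. Hence $\df(G)>0.3>\delta_n$.

\medskip
\noindent\textbf{Case 2.} $\omega\le1$ and $n\ge10$.

Let $g_+(t)=g(\max\{t,\tau\})$, which is nondecreasing and at most $g(t)$. We first show that
\begin{equation}\label{eq:phi}
\varphi(t)\ge g_+(t)-\tfrac1{12}\qquad(1\le t\le n).
\end{equation}
As $t\varphi(t)\ge(t-\tau)^2-(1-t/n)^2$, it suffices to prove $(1-t/n)^2\le t/12+\max\{\tau-t,0\}^2$. Put $c=1-\tau/n=1-2/(\tau+\tau^{-1})$. Since $(1-2/s)^2\le2s/27$ for $s\ge2$, and $\tau\ge\sqrt{19}$,
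\[
c^2\le\frac2{27}\Bigl(\tau+\frac1\tau\Bigr)\le\frac\tau{12}-0.021.
\]
This settles $t\ge\tau$. For $t=\tau-x$ with $x>0$, we have
\[
\Bigl(c+\frac xn\Bigr)^2+\frac x{12}-x^2\le c^2+\frac{17}{60}x-0.99x^2\le c^2+0.021\le\frac\tau{12},
\]
and \eqref{eq:phi} follows.

Put $\nu=n+2-\omega$. We have $h(n-1)\ge1/(n+1)$ and $\theta_0h(n-1)\ge1/(n+2)$. Use \eqref{eq:one} if $\omega=1$, and \eqref{eq:zero} with \eqref{eq:phi} if $\omega=0$. Together with Lemma~\ref{lem:xi}, they give
\[
n\df(G)\ge g_+(\nu-2-q)+g_+(q+2)+\frac{4(q-\omega)}\nu-\frac{(1-\omega)n}{12}.
\]
For $0\le\gamma\le1$, the nondecreasing function $(1-\gamma^2)t-2\tau(1-\gamma)$ equals $g(t)-(\gamma t-\tau)^2/t$, so it is at most $g_+(t)$. Apply this to the first term with $\gamma=2\tau/\nu-1/(2\tau)$ and to the second with $\gamma=2\tau/\nu+1/(2\tau)$. Both values lie in $[0,1]$ for $n\ge10$. The terms containing $q$ cancel, and since $\nu/(4\tau^2)<1/6$, we obtain
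\begin{align*}
n\df(G)&\ge\nu+2-4\tau+\frac{4\tau^2-8-4\omega}\nu-\frac\nu{4\tau^2}-\frac{(1-\omega)n}{12}\\
&\ge F_\omega(n):=\nu+10-4\tau-\frac{28-4\omega}\nu-\frac16-\frac{(1-\omega)n}{12}.
\end{align*}
For $n=10,11,12,13,14,18$, both $F_0(n)$ and $F_1(n)$ are at least
\[
1.21,\quad1.43,\quad1.64,\quad1.88,\quad2.13,\quad3.26,
\]
respectively. Also $F_\omega'(n)\ge11/12-4/\tau$, which exceeds $0.12$ for $n\ge14$ and $0.175$ for $n\ge18$. Thus $\df(G)>0.12$ for $n\ge10$, and $\df(G)>0.175$ for $n\ge18$. Lemma~\ref{lem:delta} gives $\df(G)>\delta_n$.

\medskip
\noindent\textbf{Case 3.} $\omega=0$ and $5\le n\le9$.

The left part of the following table lists lower bounds for $\varphi(t)$, $3\le t\le n-1$.
\[
{\small\begin{array}{c|rrrrrr|ccc|c}
n&t=3&t=4&t=5&t=6&t=7&t=8&q=1&q=2&q=3&n\delta_n\le\\\hline
5&-0.0445&0.2406&&&&&0.62&&&0\\
6&-0.0333&0.0917&0.5614&&&&0.97&1.12&&0.870\\
7&0.0375&-0.0013&0.3736&0.9522&&&1.52&1.56&&0.273\\
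8&0.1548&-0.0496&0.2283&0.7441&1.3947&&1.63&1.59&1.73&1.584\\
9&0.3093&-0.0614&0.1182&0.5697&1.1755&1.8772&1.97&1.88&1.91&1.386
\end{array}}
\]
Let $\varphi_0$ be the least entry in the left part of row $n$. For $0\le j\le6$,
\[
\varphi(t)+\theta_0h(t)j\ge\varphi_0+\tfrac3{16}\theta_0j.
\]
For $t\le4$ this holds because $h(t)\ge3/16$. For $t\ge5$ it follows from the table, as $6(3/16-h(t))$ equals $0.165$ at $t=5$ and is below $0.47$ for $t\le8$.

Now $q\le3$. By Lemma~\ref{lem:xi}, we may apply this inequality at $b$ with $j=q$, and at the vertices $v\ne a,b$ with values $j\le\xi_v$ that sum to $2q$. Then \eqref{eq:zero} gives
\[
n\df(G)\ge\varphi(n-q)+(n-1)\varphi_0+\theta_0q\Bigl(h(n-q)+\frac9{16}\Bigr).
\]
The middle part of the table bounds the right side from below for each $1\le q\le(n-2)/2$. Every entry exceeds the bound on $n\delta_n$ in the last column, which comes from \eqref{eq:table}.

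\medskip
\noindent\textbf{Case 4.} $\omega=1$ and $6\le n\le9$.

All degrees lie in $[2,n-3]$, Lemma~\ref{lem:xi} gives $\Xi\ge2$, and \eqref{eq:one} gives
\[
n\df(G)\ge\sum_ug(t_u)+h(\Delta+1)\,\Xi.
\]
If $G$ has $T$ triangles, then counting induced paths of length two shows that
\begin{equation}\label{eq:mod}
\Xi=\sum_ud_u^2-n(n-1)-6T.
\end{equation}

\emph{Order $6$.} The number $j$ of vertices of degree $3$ is even, and $\Xi=5j-6-6T$, so $j\ge2$. If $j=2$, then $\Xi=4$, and $6\df(G)\ge4g(3)+2g(4)+4h(4)>1.1$. If $j\ge4$, then $6\df(G)\ge2g(3)+4g(4)+2h(4)>0.9$.

\emph{Order $7$.} Here $7\df(G)\ge2h(5)=0.32$.

\emph{Order $8$.} Let $j$ vertices have degree $2$ or $4$, and let $j'$ have degree $5$. Then $j$ is even, and
\[
8\df(G)\ge\frac{j+3j'}4+\frac5{36}\,\Xi.
\]
We show that $8\df(G)>1.7$.
\begin{itemize}
\item If $p=q=1$, then $j'\ge2$ and $\Xi\ge2$, which suffices.
\item If $p>q=1$, then $j'\ge1$ and $\Xi\ge4$, which suffices when $j+3j'\ge5$. Otherwise $j=0$ and $j'=1$. Then \eqref{eq:mod} gives $\Xi\equiv2\pmod6$, so $\Xi\ge8$, which again suffices.
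\item If $q=2$, then $j\ge2$ and $\Xi\ge6$, which suffices when $j+3j'\ge4$.
\end{itemize}
There remains the possibility $q=2$, $j=2$, $j'=0$, in which $\Delta=4$. As $\omega=1$, the complement also has diameter two and no universal vertex. Lemma~\ref{lem:alpha}, applied to $G$ and to $\overline G$, places the nonzero eigenvalues of $L$ in $[6/5,41/6]$. Bounding $1/\lambda$ by its chord on this interval shows that $(4/123,40/41)$ is admissible. For this pair, the last term in the bracket of Lemma~\ref{lem:key} is $y_u(8-t_u)(6y_u-1)/246$, which exceeds $0.037$ for $3\le t_u\le5$. Hence
\[
8\df(G)\ge\tfrac12+\tfrac{40}{41}\cdot6h(5)+8\cdot0.037>1.7.
\]

\emph{Order $9$.} If $\Delta=6$, then $9\df(G)\ge g(7)+2h(7)>1.42$. So let $\Delta\le5$, which forces $q\ge2$. If $p=2$, then $t_a=t_b=6$, and $9\df(G)\ge2g(6)+2h(6)>1.45$. If $p\ge3$, then $\Xi\ge8$ by Lemma~\ref{lem:xi}. For $\Delta=5$ we then get $9\df(G)\ge g(6)+8h(6)>1.69$. For $\Delta\le4$ we have $t_a=t_b=5$, and $9\df(G)\ge2g(5)+8h(5)>1.58$.

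For each of the four orders, the bounds obtained exceed the last column of the table in Case~3.
\end{proof}

\subsection{The extremal graphs}

\begin{theorem}\label{thm:main}
Let $n\ge3$. The maximum of $\K(G)$ over all graphs of order $n$ and diameter two equals
\[
\max_{2\le k\le n-1}\left\{2(n-1)-\sum_{i=1}^k\frac{2s_i}{s_i+1}-\frac{\sum_{i=1}^ks_i^3}{\sum_{i=1}^ks_i(s_i+1)}\right\},\qquad s_i=\Bigl\lfloor\frac{n+i-2}k\Bigr\rfloor.
\]
Every graph attaining the maximum is a balanced windmill or $C_5$. In particular, every graph $G$ of order $n$ and diameter two satisfies
\[
\K(G)\le2n-2\sqrt{2n-1},
\]
with equality if and only if $G\cong C_5$ or $G\cong K_1\vee kK_{2k-2}$ for some $k\ge2$. For each $n$, this bound exceeds the maximum by at most $10/(7\sqrt{2n-1})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bal} and Propositions~\ref{prop:cone} and~\ref{prop:non}, a graph of diameter two has deficit greater than $\delta_n$ unless it is a balanced windmill or $C_5$. We have $\K(C_5)=4$, so $\df(C_5)=0=\delta_5$. A windmill with deficit $\delta_n$ has at least two parts, and hence diameter two, because
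\[
\K(K_n)=n-2+\tfrac1n<n-\tfrac32=\K\bigl(W(1,\dots,1)\bigr).
\]
Together with \eqref{eq:wind}, this proves the first two assertions. The inequality and the last assertion follow from $0\le\delta_n\le10/(7\tau)$.

If a windmill has deficit $0$, then \eqref{eq:cone} shows that all its parts equal $\tau-1$. So $\tau$ is an odd integer $2k-1$, and there are $(n-1)/(\tau-1)=k$ parts of size $2k-2$. Conversely, this windmill has deficit $0$ by \eqref{eq:wind}.
\end{proof}

\section{Bounds on Kemeny's constant for graphs of larger diameter}

Lemma~\ref{lem:split} also determines the leading term of the maximum for every other fixed diameter. For $d=3$, the construction below is the example of Kim et al.~\cite{Kim}.

\begin{theorem}\label{thm:large}
Let $G$ be a graph of order $n$ and diameter $d\ge3$. Then
\[
\K(G)\le\frac{d-2}8\,n^2+(4d+12)n.
\]
For fixed $d$, the maximum of $\K(G)$ over these graphs is $(d-2)n^2/8+O(n)$.
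\end{theorem}

\begin{proof}
Since $r_G(u,v)\le d$, formula \eqref{eq:res} gives $\K(G)\le md$, as noted in~\cite{LSY}. This suffices when $m\le n^2/24$, so assume that $m>n^2/24$.

Fix distinct $u,v$ and put $\eta=1/t_u+1/t_v$. Choose random vertices $X$ and $X'$ with distributions $\mu_u$ and $\mu_v$, and send a unit flow from $X$ to $X'$ along a shortest path. The expected flow has divergence $\mu_u-\mu_v$. Let $a(e)$ be the probability that $e$ is the first or last edge of the path, and let $b(e)$ be the probability that $e$ is one of its other edges. Then
\[
a(e)\le2\eta,\qquad b(e)\le1,\qquad\sum_ea(e)\le2,\qquad\sum_eb(e)\le d-2.
\]
By Thomson's principle, $R(\mu_u-\mu_v)\le\sum_e(a(e)+b(e))^2\le d-2+4(d-1)\eta$. Lemma~\ref{lem:split} therefore gives
\[
r_G(u,v)\le d-2+4d\eta.
\]
Next, by the arithmetic-geometric mean inequality and the convexity of $x\log x$,
\[
\frac1m\sum_{uv\in E}d_ud_v\ge\exp\Bigl(\frac1m\sum_ud_u\log d_u\Bigr)\ge\Bigl(\frac{2m}n\Bigr)^2.
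\]
Hence the sum of $d_ud_v$ over ordered nonadjacent pairs is at most $4m^2(1-2m/n^2)$. In \eqref{eq:res}, use the resistance bound for nonadjacent pairs and Foster's theorem for adjacent ones. We obtain
\[
\K(G)\le(d-2)m\Bigl(1-\frac{2m}{n^2}\Bigr)+4dn+\frac{n^3}{2m}\le\frac{d-2}8\,n^2+(4d+12)n.
\]

For the lower bound, join two cliques of orders $\lfloor(n-d+3)/2\rfloor$ and $\lceil(n-d+3)/2\rceil$ by a path of length $d-2$. This graph has diameter $d$, and each clique has degree sum $n^2/4+O(n)$. Vertices in different cliques have resistance distance at least $d-2$. By \eqref{eq:res}, Kemeny's constant of this graph is at least $(d-2)n^2/8-O(n)$.
\end{proof}

\section{Concluding remarks}

We have replaced the diameter-two estimates of Li, Sun and Yang~\cite{LSY} for the resistance distance, the Kirchhoff index and Kemeny's constant by sharp ones. Windmills are extremal in all three. The first two bounds are attained in every noncomplete windmill, whereas Kemeny's constant singles out a particular clique size. By \eqref{eq:cone} and Lemmas~\ref{lem:bal} and~\ref{lem:delta}, an extremal windmill has $\sqrt{n/2}+O(1)$ parts, each of size $\sqrt{2n}+O(1)$. It need not be unique: for $n=9$, both $W(4,4)$ and $W(2,3,3)$ attain the maximum $48/5$.

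For a fixed diameter $d\ge3$, Theorem~\ref{thm:large} leaves the linear term and the extremal graphs undetermined. Another open problem is to find the maximum of Kemeny's constant over graphs of diameter two with no universal vertex.

\end{document}
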